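\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eig}{\mathrm{eig}}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{{(\infty,\infty)}}
\newcommand{\rr}{{(r,r)}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ent}{\preccurlyeq}
\allowdisplaybreaks

\title{Optimal posterior convergence rates for large precision matrices under banded graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
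\maketitle

\begin{abstract}
We study the estimation of a $p\times p$ Gaussian precision matrix from $n$ observations, when the absolute sum of the entries of each row at distance more than $k$ from the diagonal is at most $\ga(k)$. For the $G$-Wishart prior on $k$-banded matrices, Banerjee and Ghosal obtained the posterior convergence rate $k^{5/2}(\log p/n)^{1/2}+k^{3/2}\ga(k)$ in the $L_\infty$-operator norm. We improve this to $\{k(k+\log p)/n\}^{1/2}+\ga(k)$, and obtain the rate $\{(k+\log p)/n\}^{1/2}+\ga(k)$ in the $L_2$-operator norm. For the best $k$, both rates are minimax optimal up to a constant. They are shared by the Bayes estimators and the graphical maximum likelihood estimator. The only condition on the decay is that $\sum_m \log(1/\ga(m))/(m\log^2m)$ diverges, which allows every polynomial rate. This condition is sharp: if the series converges, then for a suitable bound on the eigenvalues no sequence of banding parameters makes the posterior uniformly consistent in the $L_\infty$-operator norm. Finally, we give a data-driven banding parameter which attains the optimal rate without knowledge of $\ga$ or of the eigenvalue bounds.
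\end{abstract}

\section{Introduction}

The precision matrix of a Gaussian vector describes the conditional dependence of its coordinates, and it is needed for prediction and classification. When the dimension $p$ exceeds the sample size $n$, it can be estimated only under structural assumptions. If the variables have a natural order, as in longitudinal data, it is reasonable to assume that the matrix is nearly banded: in every row, the entries at distance more than $k$ from the diagonal have absolute sum at most $\ga(k)$, where $\ga(k)\downarrow0$.

Bickel and Levina \cite{BL} introduced estimators which band the sample covariance matrix or the Cholesky factor of its inverse. For nearly banded \emph{covariance} matrices, the minimax rates are due to Cai et al.\ \cite{CZZ} in the $L_2$-operator norm and to Cai and Zhou \cite{CZ} in the $L_\infty$-operator norm. For nearly banded \emph{precision} matrices with polynomial decay, Hu and Negahban \cite{HN} found the minimax rate in the $L_2$-operator norm, using an estimator which inverts, crops and averages blocks of the sample covariance matrix. Liu and Ren \cite{LR} used a similar construction for classes defined through the Cholesky factor; see also \cite{CS}. In the $L_\infty$-operator norm, the rate $k(\log p/n)^{1/2}+\ga(k)$ follows by banding the estimator of Cai et al.\ \cite{CLL}, whose entrywise error is of order $(\log p/n)^{1/2}$. We are not aware of a determination of the minimax rate in this norm.

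On the Bayesian side, Banerjee and Ghosal \cite{BG} placed a $G$-Wishart prior on the $k$-banded matrices. Assuming $k^{3/2}\ga(k)\to0$, they proved that the posterior converges in the $L_\infty$-operator norm at the rate
\begin{equation}\label{eq:BG}
k^{5/2}(n^{-1}\log p)^{1/2}+k^{3/2}\ga(k).
\end{equation}
Decomposable graphs were treated by Xiang et al.\ \cite{XKG} and Lee and Cao \cite{LC}, and the selection of an exact bandwidth by Lee and Lin \cite{LLin}. The best posterior rates known to us are those of Lee and Lee \cite{LL}. They used a banded Cholesky prior, imposed the decay on the Cholesky factor, and assumed $\sum_k\ga(k)<\infty$. Their rates are
\begin{equation}\label{eq:LL}
k\Bigl[\Bigl\{\frac{k+\log(n\vee p)}{n}\Bigr\}^{1/2}+\ga(k)\Bigr]
\quad\text{and}\quad
k^{3/4}\Bigl[\Bigl\{\frac{k+\log(n\vee p)}{n}\Bigr\}^{1/2}+\ga(k)\Bigr]
\end{equation}
in the $L_\infty$- and $L_2$-operator norms, respectively. For polynomial decay, these miss the lower bounds of \cite{LL} by powers of $n/\log p$.

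In this paper we show that the posterior of \cite{BG}, without any modification, converges at the rates
\[
\Bigl\{\frac{k(k+\log p)}{n}\Bigr\}^{1/2}+\ga(k)
\quad\text{and}\quad
\Bigl\{\frac{k+\log p}{n}\Bigr\}^{1/2}+\ga(k)
\]
in these two norms. We prove that, after optimizing over $k$, no procedure does better. We also identify exactly the sequences $\ga$ for which the $L_\infty$ statement holds, and we show how to choose $k$ from the data.

Earlier bounds lose powers of $k$ because they add up the errors of overlapping cliques, or of overlapping regressions, one at a time. We avoid this in two ways. For the approximation error, we show that a single matrix with bounded row sums dominates the inverses of all principal submatrices of the precision matrix. This is a uniform version of Wiener's lemma. It is related to Baxter's inequality \cite{Bax} and to the results of \cite{GK,KSW}, and its proof refines the squaring argument of Brandenburg \cite{Bra}. Tessera \cite{Tes} showed that Wiener's lemma fails for matrices with bounded row and column sums if no decay is imposed. For the stochastic error, we control $k$ overlapping regressions simultaneously by Gaussian concentration.

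Section~\ref{sec:not} contains the notation, and Section~\ref{sec:model} the model and the prior. The main results are stated in Section~\ref{sec:main}, and the choice of $k$ is treated in Section~\ref{sec:band}. The proofs are in Section~\ref{sec:proofs}, and they rely on four lemmas proved in the Appendix.

\section{Notations and preliminaries on graphical models}\label{sec:not}

We write $\|A\|_\rr$ for the $L_r$-operator norm of a matrix, $\|A\|=\|A\|_{(2,2)}$, and $\|A\|_F$ for the Frobenius norm. Thus $\|A\|_\ii$ is the largest absolute row sum. The norm
\[
\|A\|_\Sc=\max\{\|A\|_\ii,\|A^T\|_\ii\}
\]
is submultiplicative and dominates $\|A\|$. The eigenvalues of a symmetric $p\times p$ matrix are $\eig_1(A)\le\dots\le\eig_p(A)$, and $A\le A'$ means that $A'-A$ is nonnegative definite. The matrix of absolute values of the entries is $|A|$, and $\ent$ denotes entrywise inequality.

For index sets $J,J'$, let $A_{J,J'}$ be the corresponding submatrix and $A_J=A_{J,J}$. The superscript in $(A_J^{-1})^0$ indicates padding by zeros to size $p\times p$; this matrix is zero if $J$ is empty. The coordinate vectors are $e_j$, and $\RR^J$ is the set of vectors supported on $J$. The matrix $B_k(A)$ keeps the entries with $|i-j|\le k$ and replaces the others by zero. If $A$ is $k$-banded, that is, $A=B_k(A)$, then
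\begin{equation}\label{eq:bandnorm}
\|A\|_\ii\le\sqrt{3k}\,\|A\|\qquad(k\ge1).
\end{equation}

\subsection{The banded graph}

Let $p\ge2$ and $1\le k\le p-1$. The graph $G^k$ on $\{1,\dots,p\}$ joins $i$ and $j$ when $0<|i-j|\le k$. A Gaussian distribution is Markov with respect to $G^k$ exactly when its precision matrix is $k$-banded. Put
\[
P_j=\{i:\max(1,j-k)\le i<j\},\qquad \bar P_j=P_j\cup\{j\}.
\]
The graph is decomposable, with cliques $\bar P_j$, $j>k$, and separators $P_j$, $j>k+1$.

\subsection{Regressions on the preceding variables}

Let $A$ be symmetric with all $A_{\bar P_j}$ positive definite. Define
\[
t_j(A)=e_j-(A_{P_j}^{-1})^0Ae_j,\qquad d_j(A)=t_j(A)^TA\,t_j(A).
\]
Then $t_j(A)$ is the unique $t\in e_j+\RR^{P_j}$ such that $At$ vanishes on $P_j$. Consequently
\begin{equation}\label{eq:pyth}
t^TAt=d_j(A)+(t-t_j(A))^TA(t-t_j(A)),\qquad t\in e_j+\RR^{P_j}.
\end{equation}
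In particular $\eig_1(A_{\bar P_j})\le d_j(A)\le a_{jj}$. If $A'$ is a second such matrix, the same characterization gives
\begin{equation}\label{eq:pert}
t_j(A')-t_j(A)=-\bigl((A'_{P_j})^{-1}\bigr)^0(A'-A)\,t_j(A).
\end{equation}
Let $T_k(A)$ have columns $t_j(A)$, let $D_k(A)$ be diagonal with entries $d_j(A)$, and put
\begin{equation}\label{eq:Phi}
\Phi_k(A)=T_k(A)D_k(A)^{-1}T_k(A)^T=\sum_{j=1}^p\bigl\{(A_{\bar P_j}^{-1})^0-(A_{P_j}^{-1})^0\bigr\}.
\end{equation}
The second equality is the block inversion formula. The first $k+1$ terms telescope, so $\Phi_k(A)$ is the usual sum over cliques minus the sum over separators \cite{Lau}. It is positive definite and $k$-banded, and it depends on $A$ only through $B_k(A)$.

\section{Model assumption and prior specification}\label{sec:model}

The rows of the $n\times p$ data matrix $X$ are independent $\mathrm N_p(0,\Sg_0)$ vectors, and $\Om_0=\Sg_0^{-1}$. We write $\P_0$ and $\E_0$ for probability and expectation under $\Om_0$, and put $S=n^{-1}X^TX$ and $\tS=S+n^{-1}I_p$. Let $0<\ve_0<1$, and let $\ga(1)\ge\ga(2)\ge\cdots$ be a sequence tending to zero. As in \cite{BG}, the parameter space is
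\[
\cU(\ve_0,\ga)=\bigl\{\Om:\ \ve_0I_p\le\Om\le\ve_0^{-1}I_p,\ \ \|\Om-B_m(\Om)\|_\ii\le\ga(m)\text{ for all }m\ge1\bigr\}.
\]
Since $B_{p-1}(\Om)=\Om$, we put $\ga_p(k)=\ga(k)$ for $k<p-1$ and $\ga_p(p-1)=0$.

Our condition on the decay is
\begin{equation}\label{eq:C}
\sum_{m\ge2}\frac{\log(1/\ga(m))}{m(\log m)^2}=\infty,\tag{C}
\end{equation}
with $\log(1/0)=\infty$. It covers exact banding, exponential decay and $\ga(m)=O(m^{-\alpha})$ for every $\alpha>0$. It holds even if $\ga(m)=m^{-1/\log\log m}$ for large $m$, but fails if $\ga(m)=m^{-1/(\log\log m)^2}$ for large $m$. By grouping the terms with $2^{2^N}\le m<2^{2^{N+1}}$ and using monotonicity, we see that \eqref{eq:C} is equivalent to
\begin{equation}\label{eq:C2}
\sum_{N\ge0}2^{-N}\log\bigl(1/\ga(2^{2^N})\bigr)=\infty .
\end{equation}

Fix $\delta>2$; all constants may depend on $\delta$. The $G$-Wishart prior $W_{G^k}(\delta,I_p)$ of \cite{Rov} has density proportional to $(\det\Om)^{(\delta-2)/2}\exp\{-\mathrm{tr}(\Om)/2\}$ on the positive definite $k$-banded matrices. The posterior is $W_{G^k}(\delta+n,n\tS)$, and we denote it by $\Pi_k(\cdot\mid X)$.

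We consider the three estimators of \cite{BG}: the graphical maximum likelihood estimator (MLE), the Bayes estimator for Stein's loss (see \cite{RMC}), and the posterior mean. They are
\begin{gather}
\hO^{\mathrm M}=\Phi_k(S),\qquad \hO^{\mathrm B}_{L_1}=\frac{n+\delta-2}{n}\,\Phi_k(\tS),\label{eq:est1}\\
\hO^{\mathrm B}_{L_2}=\sum_{j=1}^p\Bigl\{\frac{\nu_j}{n}\,\frac{t_j(\tS)t_j(\tS)^T}{d_j(\tS)}+\frac1n(\tS_{P_j}^{-1})^0\Bigr\},\qquad \nu_j=n+\delta+\#P_j .\label{eq:est2}
\end{gather}
Formula \eqref{eq:est2} follows from Lemma~\ref{lem:post}. By \eqref{eq:Phi}, the MLE is also the banded Cholesky estimator of \cite{BL}, for known mean.

\section{Main results}\label{sec:main}

Put $v_\infty(k)=\sqrt k$ and $v_2(k)=1$. For $r\in\{2,\infty\}$, define
\[
\psi_r(k)=v_r(k)\Bigl(\frac{k+\log p}{n}\Bigr)^{1/2},\qquad
\epsilon_{n,r}=\min_{1\le k\le p-1}\{\psi_r(k)+\ga_p(k)\}.
\]

\begin{theorem}\label{thm:upper}
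Let $\ga$ satisfy \eqref{eq:C}. There is a constant $M$, depending only on $\ve_0$ and $\ga$, such that for all $\Om_0\in\cU(\ve_0,\ga)$, $1\le k\le p-1$, $k+\log p\le u\le n/M$ and $r\in\{2,\infty\}$,
\begin{equation}\label{eq:main}
\E_0\,\Pi_k\Bigl\{\|\Om-\Om_0\|_\rr>M\bigl(v_r(k)\sqrt{u/n}+\ga_p(k)\bigr)\Bigm|X\Bigr\}\le e^{-u}.
\end{equation}
Each of $\hO^{\mathrm M}$, $\hO^{\mathrm B}_{L_1}$ and $\hO^{\mathrm B}_{L_2}$ lies within the same distance of $\Om_0$ with probability at least $1-e^{-u}$.

In particular, if $p\to\infty$ and $k+\log p=o(n)$, the posterior converges at the rate $\psi_r(k)+\ga_p(k)$ in the $L_r$-operator norm.
\end{theorem}

Thus the posterior is consistent in the $L_\infty$-operator norm if $k\to\infty$ and $k(k+\log p)=o(n)$, whereas \eqref{eq:BG} requires $k^5\log p=o(n)$. If $p\to\infty$ and $\log p=o(n)$, then $\epsilon_{n,r}\to0$, and the best $k$ gives the rate $\epsilon_{n,r}$. The next result shows that this rate is optimal.

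\begin{theorem}\label{thm:lower}
There is $c>0$, depending only on $\ve_0$, such that for every $\ga$, $n\ge1$, $p\ge2$ and $r\in\{2,\infty\}$,
\[
\inf_{\hO}\ \sup_{\Om_0\in\cU(\ve_0,\ga)}\P_0\bigl\{\|\hO-\Om_0\|_\rr\ge c\min(1,\epsilon_{n,r})\bigr\}\ge\tfrac12,
\]
where the infimum is over all estimators.
\end{theorem}

A posterior convergence rate always yields an estimator with the same rate \cite[Theorem~2.5]{GGV}, so no other prior can improve on $\epsilon_{n,r}$. For $r=2$ and polynomial decay, the lower bound is that of \cite{HN}. Our proof uses perturbations of the identity of the kind familiar from \cite{CZZ,CZ,LL}.

Condition \eqref{eq:C} cannot be weakened. Without it, the posterior loses even uniform consistency.

\begin{theorem}\label{thm:fail}
Suppose that \eqref{eq:C} fails. Then there is $\ve_0>0$ with the following property. If $3\sqrt n\le p\le e^{\sqrt n}$ and $k=k_n\in\{1,\dots,p-1\}$ is any sequence, then for some $\eta>0$,
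\begin{equation}\label{eq:fail}
\limsup_{n\to\infty}\ \sup_{\Om_0\in\cU(\ve_0,\ga)}\E_0\,\Pi_k\bigl\{\|\Om-\Om_0\|_\ii>\eta\bigm|X\bigr\}=1 .
\end{equation}
If $k\to\infty$ and $k\le\sqrt n$, one may replace $\eta$ by $k^{1/16}$.
\end{theorem}

To prove Theorem~\ref{thm:upper}, we split the error at $\Phi_k(\Sg_0)$, the population version of the MLE. The first part is no larger than the error of simply banding $\Om_0$, up to a constant.

\begin{proposition}\label{prop:bias}
If $\ga$ satisfies \eqref{eq:C}, there is $M_1\ge1$, depending only on $\ve_0$ and $\ga$, such that for all $p$, $k$ and $\Om_0\in\cU(\ve_0,\ga)$,
\[
\|\Phi_k(\Sg_0)-\Om_0\|_\ii\le M_1\|\Om_0-B_k(\Om_0)\|_\ii\le M_1\ga_p(k).
\]
Moreover, $\Phi_k(\Om^{-1})=\Om$ for every positive definite $k$-banded matrix $\Om$.
\end{proposition}

The bound on the second part needs no decay assumption.

\begin{proposition}\label{prop:stoch}
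There is a non-decreasing function $\Lambda:[1,\infty)\to[1,\infty)$, depending only on $\delta$, with the following property. Suppose that $K^{-1}I_p\le\Sg_0\le KI_p$, $\|\Phi_k(\Sg_0)\|\le K$ and $k+\log p\le u\le n/\Lambda(K)$. Then, for $r\in\{2,\infty\}$,
\[
\E_0\,\Pi_k\bigl\{\|\Om-\Phi_k(\Sg_0)\|_\rr>\Lambda(K)v_r(k)\sqrt{u/n}\bigm|X\bigr\}\le e^{-u}.
\]
Each of the three estimators lies within the same distance of $\Phi_k(\Sg_0)$ with probability at least $1-e^{-u}$.
\end{proposition}

\medskip\noindent{\bf Remarks on the convergence rates.}
Let $p\ge n$ and $\log p=o(n)$. If $\ga(k)\asymp k^{-\alpha}$ with $\alpha>0$, then
\[
\epsilon_{n,\infty}\asymp n^{-\alpha/(2\alpha+2)}+\Bigl(\frac{\log p}{n}\Bigr)^{\alpha/(2\alpha+1)},\qquad
\epsilon_{n,2}\asymp n^{-\alpha/(2\alpha+1)}+\Bigl(\frac{\log p}{n}\Bigr)^{1/2}.
\]
The first rate is attained by $k\asymp\min\{n^{1/(2\alpha+2)},(n/\log p)^{1/(2\alpha+1)}\}$, and the second by $k\asymp n^{1/(2\alpha+1)}$. In comparison, \eqref{eq:BG} gives $(\log p/n)^{(2\alpha-3)/(4\alpha+4)}$, and only for $\alpha>3/2$. For example, let $\alpha=2$ and $\log p\asymp\log n$. Our $L_\infty$ rate is $n^{-1/3}$, while \eqref{eq:BG} gives $n^{-1/12}$ up to a logarithm and \eqref{eq:LL} gives $n^{-1/5}$. The last figure refers to a different parameter class. The classes of \cite{BG} and \cite{LL} are comparable for exact banding and for sufficiently fast exponential decay \cite{LL}.

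If $\ga(k)\asymp e^{-ck}$ and $\log p\le\sqrt n$, then $\epsilon_{n,\infty}\asymp(\log n)^{1/2}(\log p/n)^{1/2}$. The power of $\log n$ is $5/2$ in \eqref{eq:BG} and $1$ in \eqref{eq:LL}.

If $\Om_0$ is exactly $k$-banded, Proposition~\ref{prop:stoch} applies with $K=\ve_0^{-1}$ and gives the rate $\psi_r(k)$, even when $k$ grows with $n$. This is optimal, by Theorem~\ref{thm:lower} with $\ga(m)=1$ for $m<k$ and $\ga(m)=0$ for $m\ge k$.

Theorem~\ref{thm:fail} concerns this particular posterior. Consistent estimation remains possible without \eqref{eq:C}, for instance by banding the estimator of \cite{CLL}. We do not know whether \eqref{eq:C} can be dropped for $r=2$, nor whether $\epsilon_{n,\infty}$ is always the minimax rate when \eqref{eq:C} fails.

\section{Estimation of banding parameter}\label{sec:band}

The best $k$ depends on $\ga$. We select it by Lepski's method \cite{Lep}, which was applied to block estimators of precision matrices in \cite{LR}. A pilot estimate of the extreme eigenvalues makes the rule free of $\ve_0$ as well.

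Let $\hO_k$ be the mean of $\Pi_k(\cdot\mid X)$, and let $\kappa(A)=\max\{\eig_p(A),1/\eig_1(A)\}$. With $\Lambda$ as in Proposition~\ref{prop:stoch}, put
\begin{gather*}
k_0=\min(p-1,\lfloor\sqrt n\rfloor),\qquad \widehat\Lambda=\Lambda\bigl(3\kappa(\hO_{k_0})\bigr),\\
\mathcal K=\{1\}\cup\{1\le k\le p-1:k+\log p\le n/\widehat\Lambda\},\\
\hat k_r=\min\bigl\{k\in\mathcal K:\ \|\hO_k-\hO_l\|_\rr\le4\widehat\Lambda\,\psi_r(l)\text{ for all }l\in\mathcal K\text{ with }l>k\bigr\}.
\end{gather*}

\begin{theorem}\label{thm:adapt}
Let $p\to\infty$, $\log p=o(n)$ and $r\in\{2,\infty\}$. For every $\ve_0$ and every $\ga$ satisfying \eqref{eq:C}, there is a constant $M$ such that
\[
\sup_{\Om_0\in\cU(\ve_0,\ga)}\E_0\,\Pi_{\hat k_r}\bigl\{\|\Om-\Om_0\|_\rr>M\epsilon_{n,r}\bigm|X\bigr\}\to0 .
\]
The estimator $\hO_{\hat k_r}$ converges at the same rate, uniformly over $\cU(\ve_0,\ga)$.
\end{theorem}

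This is an empirical Bayes procedure. We make no claim about a hierarchical prior on $k$ or about the marginal likelihood rule proposed in \cite{BG}. The function $\Lambda$ can be computed from the proofs, but we have not tried to make it small.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Let $Q_j$ be the complement of $P_j$, let $g_j=((\Om_0)_{Q_j}^{-1})^0e_j$, and let $\Gamma_k$ be the matrix with columns $g_j$. The vector $\Om_0g_j$ lies in $e_j+\RR^{P_j}$, and $\Sg_0(\Om_0g_j)=g_j$ vanishes on $P_j$. Hence $t_j(\Sg_0)=\Om_0g_j$, so that
\begin{equation}\label{eq:TG}
T_k(\Sg_0)=\Om_0\Gamma_k,\qquad d_j(\Sg_0)=(\Gamma_k)_{jj}.
\end{equation}
For $k=p-1$, the symmetric matrix $T_k(\Sg_0)^T\Sg_0T_k(\Sg_0)=T_k(\Sg_0)^T\Gamma_k$ is lower triangular. It therefore equals $D_k(\Sg_0)$, which gives $\Phi_{p-1}(\Sg_0)=\Om_0$.

Let $g_j'$ be the $j$th column of $\Gamma_{p-1}$. It is supported on $\{j,\dots,p\}\subset Q_j$. The restriction of $\Om_0g_j'$ to $Q_j$ is $e_j+w_j$, where $w_j$ is the restriction of $\Om_0g_j'$ to $\{i:i<j-k\}$. Thus
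\[
g_j'-g_j=((\Om_0)_{Q_j}^{-1})^0w_j .
\]
The entries of $\Om_0$ that enter $w_j$ have row index less than $j-k$ and column index at least $j$. Hence $|w_j|\ent|R|\,|g_j'|$, where $R=\Om_0-B_k(\Om_0)$. Let $H$ be the entrywise maximum of $|((\Om_0)_J^{-1})^0|$ over all $J\subset\{1,\dots,p\}$. We have shown that
\begin{equation}\label{eq:dom}
|\Gamma_k|\ent H,\qquad|\Gamma_{p-1}|\ent H,\qquad|\Gamma_k-\Gamma_{p-1}|\ent H|R|H .
\end{equation}
If $R=0$, then \eqref{eq:TG} and \eqref{eq:dom} give $\Phi_k(\Sg_0)=\Phi_{p-1}(\Sg_0)=\Om_0$. This proves the last assertion.

Under \eqref{eq:C}, Lemma~\ref{lem:wiener} bounds $\|H\|_\Sc$ by a constant. Also $\|\Om_0\|_\Sc\le3\ve_0^{-1}+\ga(1)$ and $\ve_0\le d_j(\Sg_0)\le\ve_0^{-1}$. By \eqref{eq:TG} and \eqref{eq:dom}, each of the three factors of $\Phi_k(\Sg_0)$ in \eqref{eq:Phi} is bounded in $\|\cdot\|_\Sc$, uniformly in $k$. Each differs from the corresponding factor of $\Phi_{p-1}(\Sg_0)$ by at most a constant multiple of $\|R\|_\Sc=\|R\|_\ii$. The claim follows by submultiplicativity.
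\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stoch}]
Fix $K$ and put $\eta=\sqrt{u/n}$. The letter $C$ denotes constants depending only on $K$ and $\delta$. By taking $\Lambda(K)$ large, we may assume that $C\eta$ is as small as needed. All matrices in the statement are $k$-banded, so by \eqref{eq:bandnorm} it suffices to treat $r=2$. Since $K^{-1}\le d_j(\Sg_0)\le K$, we have
\begin{equation}\label{eq:Tnorm}
\|T_k(\Sg_0)\|^2\le K\|\Phi_k(\Sg_0)\|\le K^2 .
\end{equation}

Split $\{1,\dots,p\}$ into consecutive intervals $J$ of length $k$, the last possibly shorter. Put $\bar J=\bigcup_{j\in J}\bar P_j$, so that $\#\bar J\le2k$. The sets $\bar J$ of non-adjacent intervals are disjoint. By treating odd- and even-numbered intervals separately, we obtain
\begin{equation}\label{eq:block}
\|F\|\le2\max_J\|F_{\bar J,J}\|
\end{equation}
for every matrix $F$ whose $j$th column is supported on $\bar P_j$ for all $j$.

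\emph{The estimators.} Let $\mathcal E$ be the event that, for all the intervals $J$,
\begin{equation}\label{eq:event}
\|(T_k(S)-T_k(\Sg_0))_{\bar J,J}\|\le C\eta,\qquad(1-C\eta)(\Sg_0)_{\bar J}\le S_{\bar J}\le(1+C\eta)(\Sg_0)_{\bar J}.
\end{equation}
By Lemma~\ref{lem:reg} and by \eqref{eq:DS} with $s=\sqrt{10u}$, we have $\P_0(\mathcal E^c)\le3pe^{-5u}$. We work on $\mathcal E$.

Since $1/n\le\eta$, the second part of \eqref{eq:event} holds for $\tS$ too, with a larger $C$. By \eqref{eq:pyth}, $d_j(A)$ is the minimum of $t^TAt$ over $e_j+\RR^{P_j}$. Hence $|d_j(A)-d_j(\Sg_0)|\le C\eta$ for $A\in\{S,\tS\}$. By \eqref{eq:pert}, each column of $T_k(\tS)-T_k(S)$ has length at most $C/n$, so each of its blocks has norm at most $C\sqrt k/n\le C\eta$. Now \eqref{eq:block} gives
\begin{equation}\label{eq:factors}
\|T_k(A)-T_k(\Sg_0)\|+\|D_k(A)^{-1}-D_k(\Sg_0)^{-1}\|\le C\eta,\qquad A\in\{S,\tS\}.
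\end{equation}
Together with \eqref{eq:Tnorm}, this yields $\|\Phi_k(A)-\Phi_k(\Sg_0)\|\le C\eta$, which settles the two estimators in \eqref{eq:est1}. In \eqref{eq:est2} we have $1\le\nu_j/n\le1+Ck/n$, and each index belongs to at most $k$ of the sets $P_j$. Therefore
\[
0\le\hO^{\mathrm B}_{L_2}-\Phi_k(\tS)\le C(k/n)I_p\le C\eta I_p .
\]

\emph{The posterior.} Fix data in $\mathcal E$ and write $\Om=\sum_j\lambda_j\tau_j\tau_j^T$ as in Lemma~\ref{lem:post}. By \eqref{eq:chi} with $x=5u$,
\begin{equation}\label{eq:lam}
\max_j|\lambda_j-d_j(\tS)^{-1}|\le C\eta
\end{equation}
outside an event of posterior probability at most $2pe^{-5u}$. Condition on values $\lambda_j$ satisfying \eqref{eq:lam}. The matrix $F$ with columns $\tau_j-t_j(\tS)$ then has independent centered Gaussian columns, with covariance matrices at most $(C/n)I_p$. So $x^TFy$ is centered Gaussian with variance at most $C/n$, for any unit vectors $x,y$.

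The norm $\|F_{\bar J,J}\|$ is at most twice the maximum of $|x^TFy|$ over $1/4$-nets of the unit spheres of $\RR^{\bar J}$ and $\RR^J$. There are at most $9^{3k}$ such pairs. Hence $\|F_{\bar J,J}\|\le C\eta$, except with probability $2\cdot9^{3k}e^{-13u}\le e^{-5u}$. When this holds for all $J$, the bounds \eqref{eq:Tnorm}, \eqref{eq:block}, \eqref{eq:factors} and \eqref{eq:lam} give $\|\Om-\Phi_k(\Sg_0)\|\le C\eta$.

The exceptional probabilities add up to at most $6pe^{-5u}\le e^{-u}$, because $u\ge1+\log p$. Finally, a value of $\Lambda$ that works for $K$ works for smaller $K$, and so does any larger value. Hence $\Lambda$ can be taken non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:bias}, $\|\Phi_k(\Sg_0)-\Om_0\|_\rr\le M_1\ga_p(k)$ for both values of $r$. In particular, Proposition~\ref{prop:stoch} applies with $K=\ve_0^{-1}+M_1\ga(1)$. Take $M=\max\{M_1,\Lambda(K)\}$ and use the triangle inequality. For the last assertion take $u=k+\log p$.
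\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\eta=\min(1,\epsilon_{n,r})/2$ and $\beta=\min(1-\ve_0,1/100)$. Let $k\le p-1$ be the smallest positive integer with $\psi_r(k)\ge\ga_p(k)$. Then $\eta\le\psi_r(k)$, and $\eta\le\ga(m)$ for all $m<k$. Hence $I_p+\Delta\in\cU(\ve_0,\ga)$ for every symmetric $k$-banded $\Delta$ with $\|\Delta\|_\ii\le\beta\eta$.

Take $N=\lfloor p/(k+1)\rfloor$ disjoint intervals of length $k+1$. By Hoeffding's inequality, a Hamming ball of radius $k/4$ contains at most a fraction $e^{-k/8}$ of $\{\pm1\}^k$. A greedy choice therefore gives at least $e^{k/8}$ sign vectors, any two of which differ in at least $k/4$ places. For each interval and each of these vectors $\sigma$, placed on the last $k$ coordinates of the interval, define
\[
\Delta=\theta(a\sigma^T+\sigma a^T),\qquad\theta=\beta\eta/(3k).
\]
Here $a$ is the first coordinate vector of the interval if $r=\infty$, and the indicator vector of the interval if $r=2$. Then $\|\Delta\|_\ii\le(2k+1)\theta\le\beta\eta$. Since $\|a\|_2v_r(k)\le\sqrt{2k}$, we also have
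\[
\|\Delta\|_F\le2\theta\|a\|_2\sqrt k\le\beta\eta/v_r(k)\le\beta\{(k+\log p)/n\}^{1/2}.
\]
For $w$ supported on the last $k$ coordinates of the interval, $\|aw^T+wa^T\|_\rr$ is at least $\|w\|_1$ if $r=\infty$, and at least $\|a\|_2\|w\|_2$ if $r=2$. So the matrices $\Delta$, together with $0$, are at mutual distances at least $\theta k/2=\beta\eta/6$.

The number $m$ of matrices $\Delta$ satisfies $m\ge2$ and
\[
k+\log p\le k+\log N+\log(2k+2)\le\log N+3k\le24\log m .
\]
The eigenvalues $\lambda_i$ of $\Delta$ lie in $[-1/2,1/2]$. The Kullback--Leibler divergence of the law of $X$ under $I_p+\Delta$ from its law under $I_p$ is
\[
\frac n2\sum_i\Bigl\{\log(1+\lambda_i)-\frac{\lambda_i}{1+\lambda_i}\Bigr\}\le n\|\Delta\|_F^2\le\alpha\log m,\qquad\alpha=24\beta^2 .
\]
Theorem~2.5 of \cite{Tsy} applies to $m+1$ hypotheses at mutual distances at least $2s$, whose divergences from one of them are at most $\alpha\log m$ with $\alpha<1/8$. It states that every estimator has error at least $s$, under one of the hypotheses, with probability at least
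\[
\frac{\sqrt m}{1+\sqrt m}\Bigl(1-2\alpha-\sqrt{2\alpha/\log m}\Bigr).
\]
Here this exceeds $1/2$, and the theorem follows with $c=\beta/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Take $\ve_0\le1/2$ from Lemma~\ref{lem:net}. After passing to a subsequence, one of the following three cases holds.

First, let $k$ be constant. Since \eqref{eq:C} fails, $\theta=\min\{\ga(k),1/2\}$ is positive. The matrix $I_p+\theta(e_1e_{k+2}^T+e_{k+2}e_1^T)$ belongs to $\cU(\ve_0,\ga)$ and is at distance at least $\theta$ from every $k$-banded matrix.

Second, let $k\to\infty$ with $k\le\sqrt n$, and take $\Om_0$ from Lemma~\ref{lem:net}. Apply Proposition~\ref{prop:stoch} with $K=\ve_0^{-1}$ and $u=k+\log p\le2\sqrt n$. It shows that the posterior concentrates within $L_\infty$-operator distance $\sqrt2\Lambda(K)$ of $\Phi_k(\Sg_0)$. The latter is at distance at least $2k^{1/16}$ from $\Om_0$. This proves \eqref{eq:fail}, and also the last assertion.

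Third, let $k>\sqrt n$, and take $\Om_0=I_p$. Fix $Q\subset P_p$ with $\#Q=\lfloor\sqrt n\rfloor$. By \eqref{eq:DS}, $\|\tS_Q\|\le2$ with probability tending to one. In the notation of Lemma~\ref{lem:post}, the last column of $\Om$ is $\lambda_p\tau_p$. If $\lambda_p<1/2$, then $\|\Om-I_p\|_\ii>1/2$. Given a value $\lambda_p\ge1/2$, the restriction of this column to $Q$ is Gaussian with covariance matrix
\[
\lambda_pn^{-1}(\tS_{P_p}^{-1})_Q\ge\lambda_pn^{-1}\tS_Q^{-1}\ge(4n)^{-1}I .
\]
By Anderson's inequality \cite{And}, its $\ell_1$-norm is stochastically at least $(4n)^{-1/2}\sum_{i\in Q}|\xi_i|$, where the $\xi_i$ are independent standard normal. This converges in probability to $(2\pi)^{-1/2}>1/3$, so \eqref{eq:fail} holds with $\eta=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
All statements below are uniform over $\cU(\ve_0,\ga)$. Put $\kappa_0=\kappa(\Om_0)\in[1,\ve_0^{-1}]$. By Theorem~\ref{thm:upper}, $\|\hO_{k_0}-\Om_0\|\to0$ in probability. So, with probability tending to one,
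\[
\Lambda_0:=\Lambda(2\kappa_0)\le\widehat\Lambda\le\Lambda_1:=\Lambda(4/\ve_0).
\]

Let $k^*$ be the smallest $k$ with $M_1\ga_p(k)\le\psi_r(k)$. If $k\ge k^*$, then $\psi_r(k^*)\le\psi_r(k)$. If $k<k^*$, then $\psi_r(k^*)\le2\psi_r(k^*-1)\le2M_1\ga_p(k)$. Hence
\[
\psi_r(k^*)\le2M_1\epsilon_{n,r}\to0 .
\]
In particular $k^*+\log p=o(n)$, and $k^*\in\mathcal K$ with probability tending to one.

For $l\ge k^*$, Proposition~\ref{prop:bias} gives $\|\Phi_l(\Sg_0)-\Om_0\|_\ii\le\psi_r(k^*)$. Thus $\|\Phi_l(\Sg_0)\|\le2\kappa_0$ for large $n$. Apply Proposition~\ref{prop:stoch} with $K=2\kappa_0$ and $u=l+\log p$ to every $l\ge k^*$ with $l+\log p\le n/\Lambda_0$. The exceptional probabilities sum to at most $1/p$. So, with probability tending to one,
\[
\|\hO_l-\Om_0\|_\rr\le(\Lambda_0+1)\psi_r(l)\le2\widehat\Lambda\psi_r(l)\quad\text{for all }l\in\mathcal K\text{ with }l\ge k^*.
\]
On this event $k^*$ meets the requirement in the definition of $\hat k_r$. Hence $\hat k_r\le k^*$, and
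\[
\|\hO_{\hat k_r}-\Om_0\|_\rr\le\|\hO_{\hat k_r}-\hO_{k^*}\|_\rr+\|\hO_{k^*}-\Om_0\|_\rr\le6\Lambda_1\psi_r(k^*).
\]
Finally, apply Proposition~\ref{prop:stoch} with $K=\ve_0^{-1}+M_1\ga(1)$ and $u=k+\log p$, both to the posterior and to its mean. This gives
\[
\sum_{k\le k^*}\E_0\,\Pi_k\bigl\{\|\Om-\hO_k\|_\rr>2\Lambda(K)\psi_r(k^*)\bigm|X\bigr\}\le\sum_{k\ge1}\frac{2e^{-k}}{p}\to0 .
\]
The theorem follows from the last two displays.
\end{proof}

\appendix
\section*{Appendix: Proofs of auxiliary results}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}

We use the following standard facts. Let $Z$ be an $n\times m$ matrix of independent standard normal variables, with $m\le n$. By \cite[Theorem~II.13]{DS},
\begin{equation}\label{eq:DS}
\P\{\text{all singular values of $Z$ are within $\sqrt m+s$ of $\sqrt n$}\}\ge1-2e^{-s^2/2}.
\end{equation}
For a closed set $\mathcal A$ of matrices and the Frobenius distance, Maurey's inequality \cite{Mau} gives
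\begin{equation}\label{eq:conc}
\P\{\mathrm{dist}(Z,\mathcal A)>h\}\le e^{-h^2/4}/\P(Z\in\mathcal A).
\end{equation}
For $\nu,x>0$, by \cite[Section~2.4]{BLM},
\begin{equation}\label{eq:chi}
\P\{|\chi^2_\nu-\nu|>2\sqrt{\nu x}+2x\}\le2e^{-x}.
\end{equation}
The unit sphere of $\RR^m$ has a $\zeta$-net with at most $(1+2/\zeta)^m$ points.

The first lemma is the known Cholesky representation of the $G$-Wishart distribution \cite{Rov}, which was also used in \cite{XKG}. We include its short proof.

\begin{lemma}\label{lem:post}
Under $\Pi_k(\cdot\mid X)$, we have $\Om=\sum_j\lambda_j\tau_j\tau_j^T$, where the pairs $(\lambda_j,\tau_j)$ are independent and
\[
n\,d_j(\tS)\lambda_j\sim\chi^2_{\nu_j},\qquad\tau_j\mid\lambda_j\sim\mathrm N_p\bigl(t_j(\tS),(n\lambda_j)^{-1}(\tS_{P_j}^{-1})^0\bigr).
\]
\end{lemma}

\begin{proof}
Cholesky factorization preserves the band. So each positive definite $k$-banded matrix has a unique representation $\sum_j\lambda_j\tau_j\tau_j^T$ with $\lambda_j>0$ and $\tau_j\in e_j+\RR^{P_j}$. For $i\in\bar P_j$, the entry $\omega_{ij}$ equals $\lambda_j(\tau_j)_i$ plus a function of the pairs with index greater than $j$. The Jacobian is therefore $\prod_j\lambda_j^{\#P_j}$. In the new coordinates the posterior density is proportional to
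\[
\prod_j\lambda_j^{(n+\delta-2)/2+\#P_j}\exp\{-n\lambda_j\tau_j^T\tS\tau_j/2\}.
\]
Now use \eqref{eq:pyth} and integrate out $\tau_j$.
\end{proof}

The next lemma is the only step of the upper bounds that uses \eqref{eq:C}.

\begin{lemma}\label{lem:wiener}
Let $\ga$ satisfy \eqref{eq:C} and let $\Om\in\cU(\ve_0,\ga)$. Let $H$ be the entrywise maximum of $|(\Om_J^{-1})^0|$ over all $J\subset\{1,\dots,p\}$. Then $\|H\|_\Sc$ is bounded by a constant depending only on $\ve_0$ and $\ga$.
\end{lemma}

\begin{proof}
Put $A=I_p-\ve_0\Om$ and $\rho=1-\ve_0^2$, so that $0\le A\le\rho I_p$. For $m\ge1$, let $H_m$ be the entrywise maximum of $|((A_J)^m)^0|$ over all $J$. Its entries are at most $\rho^m$, and $H_{m+m'}\ent H_mH_{m'}$. The Neumann series gives $H\ent\ve_0(I_p+\sum_{m\ge1}H_m)$. Put
\[
a_m=\|H_m\|_\Sc,\qquad b_m(l)=\|H_m-B_l(H_m)\|_\Sc,\qquad\pi_N=\prod_{i=0}^{N-1}a_{2^i}.
\]
Then $a_{m+m'}\le a_ma_{m'}$, $a_1\le\bar a:=3+\ga(1)$ and $b_1(l)\le\ga(l)$.

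If $|i-j|>2l$, every index is at distance more than $l$ from $i$ or from $j$. Hence $b_{2m}(2l)\le2a_mb_m(l)$, and by induction $b_{2^N}(2^Nl)\le2^N\pi_N\ga(l)$. Bounding the entries inside the band by $\rho^{2^N}$, we get
\[
a_{2^N}\le(2^{N+1}l+1)\rho^{2^N}+2^N\pi_N\ga(l).
\]
Choose $l=l_N=\lceil\rho^{-2^{N-1}}\rceil$. The first term is then at most $1/4$ for all $N\ge N_0$, where $N_0\ge1$ depends only on $\ve_0$.

Suppose that $a_{2^i}>1/2$ for all $i\le N_1$, where $N_1\ge N_0$. For $N_0\le N\le N_1$ we obtain $a_{2^N}\le2^{N+1}\pi_N\ga(l_N)$, that is, $\pi_{N+1}\le2^{N+1}\ga(l_N)\pi_N^2$. In terms of $x_N=2^{-N}\log\pi_N$, this reads
\[
x_{N+1}\le x_N+2^{-N-1}\bigl\{(N+1)\log2-\log(1/\ga(l_N))\bigr\}.
\]
We have $x_{N_0}\le\log\bar a$ by submultiplicativity, and $x_{N_1+1}\ge-1$ by our supposition. Summing over $N$ gives
\[
\sum_{N=N_0}^{N_1}2^{-N-1}\log(1/\ga(l_N))\le3+\log\bar a .
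\]
On the other hand, there is $N'$ depending only on $\ve_0$ such that $l_N\ge2^{2^{N-N'}}$ for $N\ge N'$. By \eqref{eq:C2}, the last display is therefore false for some $N_1$ depending only on $\ve_0$ and $\ga$.

It follows that $a_{m_0}\le1/2$ for some $m_0\le2^{N_1}$. Then $a_{qm_0+s}\le2^{-q}\bar a^{\,s}$, so that $\sum_ma_m\le2^{N_1+1}\bar a^{\,2^{N_1}}$.
\end{proof}

The third lemma shows that $k$ overlapping regressions have, in operator norm, an error of the same order as a single one.

\begin{lemma}\label{lem:reg}
Suppose that $K^{-1}I_p\le\Sg_0\le KI_p$ and $\|\Phi_k(\Sg_0)\|\le K$. Let $J$ be an interval with $\#J\le k$, let $\bar J=\bigcup_{j\in J}\bar P_j$, and let $F=(T_k(S)-T_k(\Sg_0))_{\bar J,J}$. There is $C$, depending only on $K$, such that
\[
\P_0\{\|F\|>C\sqrt{u/n}\}\le e^{-5u}\qquad\text{whenever }k\le u\le n/C .
\]
\end{lemma}

\begin{proof}
Let $X_Q$ denote the columns of $X$ indexed by $Q$. Write $X_{\bar J}=Z(\Sg_0)_{\bar J}^{1/2}$, where $Z$ has independent standard normal entries and at most $2k$ columns. We regard $S_{\bar J}$ and $F$ as functions of $Z$. Let $\mathcal G$ be the set of $Z$ whose singular values all lie in $[\sqrt n/2,2\sqrt n]$. For $C$ large, \eqref{eq:DS} gives $\P_0(Z\in\mathcal G)\ge7/8$.

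\emph{Step 1: a local Lipschitz bound.} Let $Z\in\mathcal G$ and $\|Z'-Z\|_F\le h\le\sqrt n/4$. Put $A=S_{\bar J}(Z)$ and $A'=S_{\bar J}(Z')$. Then
\[
\|(A')^{-1}\|\le16K,\qquad\|A'-A\|_F\le K(\|Z\|+\|Z'\|)h/n\le5Kh/\sqrt n .
\]
Let $T$ have columns $t_j(A)$, $j\in J$. By \eqref{eq:Tnorm}, $\|T\|\le K+\|F(Z)\|$. Apply \eqref{eq:pert} to each column and sum the squares. This gives
\begin{equation}\label{eq:lip}
\|F(Z')-F(Z)\|_F\le16K\|(A'-A)T\|_F\le80K^2\bigl(K+\|F(Z)\|\bigr)h/\sqrt n .
\end{equation}

\emph{Step 2: a fixed direction.} By \eqref{eq:pert}, the column $f_j$ of $F$ is supported on $P_j$, where it equals
\[
-(X_{P_j}^TX_{P_j})^{-1}X_{P_j}^T\,Xt_j(\Sg_0).
\]
The vector $Xt_j(\Sg_0)$ is $\mathrm N_n(0,d_j(\Sg_0)I_n)$ and is independent of $X_{P_j}$. For a unit vector $x$, the formula for the mean of an inverse Wishart matrix gives
\[
\E_0(x^Tf_j)^2=\frac{d_j(\Sg_0)\,x_{P_j}^T(\Sg_0)_{P_j}^{-1}x_{P_j}}{n-\#P_j-1}\le\frac{2K^2}{n}.
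\]
Hence $\P_0\{\|F^Tx\|_2>a\}\le1/8$, where $a=4K\sqrt{k/n}$.

\emph{Step 3: concentration.} Let $\mu$ be a median of $\|F\|$. For a unit vector $x$, the closed set
\[
\mathcal A_x=\{Z\in\mathcal G:\ \|F(Z)\|\le\mu,\ \|F(Z)^Tx\|_2\le a\}
\]
has probability at least $1/4$. Let $x$ range over a $1/2$-net of the unit sphere of $\RR^{\bar J}$, and put $h=\sqrt{40u}$. For $C$ large, $h\le\sqrt n/4$. By \eqref{eq:conc}, $Z$ is within distance $h$ of every $\mathcal A_x$, except with probability $4\cdot5^{2k}e^{-10u}\le e^{-5u}$. When this is so, \eqref{eq:lip} gives
\begin{equation}\label{eq:self}
\|F\|\le2\max_x\|F^Tx\|_2\le2a+160K^2(K+\mu)\sqrt{40u/n}.
\end{equation}
Since $e^{-5u}<1/2$, the median $\mu$ is also at most the right side of \eqref{eq:self}. For $C$ large we have $160K^2\sqrt{40u/n}\le1/2$ and $a\le K/4$, and it follows that $\mu\le4a+K\le2K$. Substituting this in \eqref{eq:self} proves the lemma.
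\end{proof}

The last lemma gives the example behind Theorem~\ref{thm:fail}. It arranges the stages of the fast Walsh--Hadamard transform along the diagonal in such a way that few of them need long links.

\begin{lemma}\label{lem:net}
Suppose that \eqref{eq:C} fails. There is $\ve_0\in(0,1/2]$ such that, for all sufficiently large $k$ and all $p\ge3k$, some $\Om_0\in\cU(\ve_0,\ga)$ satisfies
\[
\|\Phi_k(\Sg_0)\|\le\ve_0^{-1},\qquad\|\Phi_k(\Sg_0)-\Om_0\|_\ii\ge2k^{1/16}.
\]
\end{lemma}

\begin{proof}
We may assume that $\ga\le1$. Put $h(m)=\log(1/\ga(m))$. By \eqref{eq:C2}, $\sum_l2^{-l}h(2^{2^l})<\infty$. In particular $h(m)=o(\log m)$. Choose an integer $b\ge1$ so large that
\begin{equation}\label{eq:b}
2\log4+2^{b+1}\sum_{l>b}2^{-l}h(2^{2^l})\le2^b(\log2)/8 .
\end{equation}
For $s\ge0$, put $q_s=2^{2^{b+s}}$, $\ell_s=2^{s+1}q_s$ and $c_s=\ga(\ell_s)/4$. Then $\ell_s\le q_s^2=q_{s+1}$.

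\emph{Chains.} Call a symmetric matrix $A$ a chain of width $q$ if its index set is divided into layers $V_1,\dots,V_N$ of size $q$, and its only nonzero blocks are $A_{V_{i+1},V_i}=\beta_iW_i$ and their transposes, where $W_i$ is orthogonal and $0<\beta_i\le1/4$. Its weight is $w=\prod_i\beta_i$, and its transfer matrix is $W=W_{N-1}\cdots W_1$.

Conjugation by the block diagonal matrix with blocks $I_q,W_1,W_2W_1,\dots$ turns $A$ into $A^\circ\otimes I_q$, where $A^\circ$ is tridiagonal with zero diagonal and off-diagonal entries $\beta_i$. Hence $\|A\|\le1/2$. The Neumann series of $(I-A^\circ)^{-1}$ has nonnegative terms, so
\begin{equation}\label{eq:transfer}
((I-A)^{-1})_{V_N,V_1}=\theta W\quad\text{for some }\theta\ge w .
\end{equation}

\emph{The recursion.} We construct chains $A_s$ on $\{1,\dots,\ell_s\}$, of width $q_s$, whose transfer matrices have all entries equal to $\pm q_s^{-1/2}$. The chain $A_0$ has two layers, joined by $c_0$ times an orthogonal Hadamard matrix of order $q_0$.

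Given $A_s$, place $2q_s$ copies of it consecutively along the diagonal. They occupy $2q_s\ell_s=\ell_{s+1}$ indices. Call the first $q_s$ copies left copies and the others right copies. For all $x,y\le q_s$, put the entry $c_{s+1}$ between index number $x$ of the last layer of left copy $y$ and index number $y$ of the first layer of right copy $x$. Merge the corresponding layers of the left copies, and likewise those of the right copies.

The result $A_{s+1}$ is a chain of width $q_s^2=q_{s+1}$, because the new block is $c_{s+1}$ times a permutation matrix. Exactly one link joins a given left copy to a given right copy. So each entry of the new transfer matrix is a product of two entries of the old one, as required.

The weights satisfy $w_0=c_0$ and $w_{s+1}=c_{s+1}w_s^2$. By \eqref{eq:b},
\[
2^{-s}\log(1/w_s)=\sum_{i=0}^s2^{-i}\{\log4+h(\ell_i)\}\le2^b(\log2)/8,
\]
that is, $w_s\ge q_s^{-1/8}$. So for $A=A_s$, every row of the block \eqref{eq:transfer} has absolute sum at least $q_s^{3/8}$.

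\emph{The precision matrix.} Let $k\ge\ell_0$, and let $s$ be maximal with $\ell_s\le k$. Then $k<\ell_{s+1}\le q_s^4$. Put
\[
V=\{1,\dots,2q_s\},\qquad U=\{2k+1,\dots,2k+\ell_s\}.
\]
Define a symmetric $p\times p$ matrix $A$ as follows. Set $A_U=A_s$. Match the first half of $V$ with the first layer of $A_U$, and the second half with its last layer, and give the matched pairs the entry $c=\ga(3k)/4$. All other entries are zero. Then $A_{V\cup U}$ is a chain with two more layers, so $\Om_1=I_p-A$ has its eigenvalues in $[1/2,3/2]$.

Each row of $A$ has at most $q_0+1$ nonzero entries, because links are only added to end layers, which then cease to be end layers. The entries introduced at level $i$ lie within distance $\ell_i$ of the diagonal and have modulus at most $\ga(\ell_i)$. The entries $c$ lie within distance $3k$. So every entry at distance more than $m$ has modulus at most $\ga(m)$. Consequently
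\[
\Om_0=\Om_1/(q_0+1)\in\cU(\ve_0,\ga),\qquad\ve_0=1/(2q_0+2).
\]

Let $\Sg_1=\Om_1^{-1}$, and obtain $\Sg'$ from it by setting the $V\times U$ and $U\times V$ blocks to zero. These blocks lie outside the $k$-band, so $\Phi_k(\Sg_1)=\Phi_k(\Sg')$. The matrix $\Sg'$ is block diagonal, and its blocks are principal submatrices of $\Sg_1$ on intervals of length at most $k$. By the last assertion of Proposition~\ref{prop:bias}, $\Phi_k(\Sg')=(\Sg')^{-1}$, and this matrix has norm at most $3/2$. The block inversion formula gives
\[
(\Phi_k(\Sg_1)-\Om_1)_V=((\Sg_1)_V)^{-1}-(\Om_1)_V=-A_{V,U}(I-A_s)^{-1}A_{U,V}.
\]
The right side contains $-c^2$ times the block \eqref{eq:transfer}. Since $\Phi_k(\Sg_0)=\Phi_k(\Sg_1)/(q_0+1)$, we conclude that $\|\Phi_k(\Sg_0)\|\le\ve_0^{-1}$ and
\[
\|\Phi_k(\Sg_0)-\Om_0\|_\ii\ge\frac{c^2q_s^{3/8}}{q_0+1}\ge\frac{\ga(3k)^2\,k^{3/32}}{16(q_0+1)} .
\]
As $\ga(3k)=k^{-o(1)}$, this exceeds $2k^{1/16}$ for large $k$.
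\end{proof}

\end{document}
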